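\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\MV}{\overline{MV}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
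\newcommand{\Sig}{\Sigma}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1}: {\em #2}}

\begin{document}
\title[Vortices and singular quotients]{Vortices with cylindrical ends and singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symplectic vortices on nodal curves with cylindrical ends, with no assumption on how the group acts on the zero level of the moment map. We prove that a finite energy vortex converges along each end at an optimal polynomial rate, and that stable vortices of bounded energy form a compact metrizable space. For affine targets we identify vortices with polystable parabolic quasimaps. When the GIT quotient is a projective orbifold, this gives a homeomorphism with the moduli space of orbifold quasimaps.
\end{abstract}

\maketitle
\tableofcontents

Let $K$ be a compact connected Lie group with an invariant inner product on $\fk$. Let $(X,\omega)$ be a Hamiltonian $K$-manifold with moment map $\Phi:X\to\fk$ and an invariant compatible almost complex structure $J$. A \emph{vortex} on a Riemann surface $\Sig$ with an area form consists of a connection $A$ on a $K$-bundle $P\to\Sig$ and a section $u$ of $P\times_KX$ satisfying
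\[
\delbar_Au=0,\qquad *F_A+\Phi(u)=0 .
\]
A cylindrical end has infinite area, so finite energy drives $u$ towards $\Phi^{-1}(0)$. Venugopalan \cite{V} used this to build a symplectic model for the quasimap spaces of Ciocan-Fontanine, Kim and Maulik \cite{CKM}. She proved that stable vortices on curves with cylindrical ends form a compact Hausdorff space \cite[Theorem 0.1]{V}, and that for an affine target this space is homeomorphic to the space of stable quasimaps \cite[Theorem 0.2]{V}. Both theorems assume that $K$ acts freely on $\Phi^{-1}(0)$.

This paper removes that assumption. Stabilizers may have any dimension, so $\Phi^{-1}(0)$ and its quotient may be singular. A vortex can then have non-trivial holonomy at an end, and its limit is a point of the \emph{inertia space}
\[
IX:=\{(x,h)\in X\times K:\ \Phi(x)=0,\ hx=x\}/K .
\]
We fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and write $\MV_{g,n}(X)$ for the set of isomorphism classes of stable vortices on $n$-pointed curves of genus $g$ (Definition \ref{def:stable}). Sphere bubbles in the fibers are allowed.

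\begin{theorem}\label{thm:cpt}
Suppose $\Phi$ is proper and $X$ is equivariantly convex at infinity. For every $E$, the stable vortices of energy at most $E$ form a compact metrizable subspace of $\MV_{g,n}(X)$ in the Gromov topology. The forgetful map to $\overline M_{g,n}$, the evaluation maps $\ev_j$ to $IX$, and the class $[v]\in H_2^K(X;\R)$ are continuous. In particular, the stable vortices of a given class form a compact Hausdorff space.
\end{theorem}

The case of finite stabilizers is known in several forms. Chen and Wang \cite{CW} proved compactness on a fixed surface, Chen, Wang and Wang \cite{CWW} studied the asymptotics for more general metrics, and Tian and Xu \cite{TX} treated varying curves as part of the gauged linear sigma model. In these works, as in Gaio--Salamon \cite{GS} and Ziltener \cite{Z}, zero is a regular value of $\Phi$ and vortices decay exponentially. At a singular value exponential decay fails, and it is replaced by the following result.

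\begin{theorem}\label{thm:decay}
Let $X$ be any Hamiltonian $K$-manifold, and let $(A,u)$ be a finite energy vortex with relatively compact image on a cylindrical end $[0,\infty)\times S^1$. Choose a gauge in which $A=d+\eta\,dt$. There is a loop $(x_\infty,\eta_\infty)$ with $\Phi(x_\infty)=0$ and $\dot x_\infty+(\eta_\infty)_X(x_\infty)=0$ such that
\[
E\bigl((A,u),[s,\infty)\times S^1\bigr)\leq\frac c{s^3},\qquad
d\bigl(u(s,t),x_\infty(t)\bigr)+|\eta(s,t)-\eta_\infty(t)|\leq\frac cs .
\]
Neither exponent can be improved.
\end{theorem}

The source of both theorems is an isoperimetric inequality with exponent $3/2$ for the equivariant action (Proposition \ref{prop:iso}). It is a \L ojasiewicz inequality, and we use it as such inequalities are used for instantons \cite{MMR}. No analyticity is assumed. As in Duistermaat's argument for the flow of $|\Phi|^2$ (see \cite{Le}), the local normal form makes the problem polynomial. The resulting cubic estimate is a relative of Neeman's inequality for torus actions \cite{Ne}. Since the rate is integrable, the components of a limit meet in $IX$. No chains of gradient lines appear between them, in contrast with the finite area theory of Mundet and Tian \cite{MT}.

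Now let $G=K_\C$, let $X$ be an affine $G$-variety, and let $\theta$ be a character of $G$. With strictly semistable points present, the holonomy at an end can vary continuously. The holomorphic counterpart of a vortex is then a parabolic bundle with real weights, together with a section whose limits at the punctures are semistable. We call it a \emph{parabolic quasimap} (Section \ref{sec:para}).

\begin{theorem}\label{thm:HK}
Let $X$ be an affine $G$-variety and $\theta$ any character.
\begin{enumerate}
\item[(a)] On a smooth connected curve with at least one cylindrical end, isomorphism classes of finite energy vortices with bounded image correspond bijectively to isomorphism classes of polystable parabolic quasimaps. A parabolic quasimap that meets the stable locus $X^{\on s}$ is always polystable.
\item[(b)] Suppose $X^{\on{ss}}=X^{\on s}$ and $\C[X]^G=\C$. Let $Q_{g,n}(X,\beta)$ be the coarse moduli space of stable orbifold quasimaps of class $\beta$ \cite{CCK}. The correspondence gives a homeomorphism
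\[
\Psi:\bigsqcup\nolimits_\beta Q_{g,n}(X,\beta)\to\MV_{g,n}(X)
\]
that commutes with the forgetful and evaluation maps.
\end{enumerate}
\end{theorem}

When $G$ acts freely on $X^{\on{ss}}$, part (b) is \cite[Theorem 0.2]{V}. The orbifold correspondence on the affine line is due to Venugopalan and Woodward \cite{VW}. When $X$ is a point, part (a) is the theorem of Mehta and Seshadri \cite{MeS} and its extension to principal bundles (see \cite{BGM}). Our stability condition is an infinite area, parabolic version of Mundet's \cite{Mu}. The existence proof follows the scheme of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si1}, with an exhaustion by Dirichlet problems as in Mochizuki \cite{Mo}. The new ingredient is a model solution at a strictly semistable end, which we obtain from Theorem \ref{thm:decay}.

The hypothesis $X^{\on{ss}}=X^{\on s}$ cannot be dropped from part (b), whatever algebraic moduli space is put on the left: in general $\MV_{g,n}(X)$ is not homeomorphic to any complex space (Example \ref{ex:odd}). In the strictly semistable case we do not give a holomorphic description of the Gromov topology. We also do not treat non-affine targets in Theorem \ref{thm:HK}.

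Section \ref{sec:metric} fixes the area forms, and Section \ref{sec:ends} proves Theorem \ref{thm:decay}. Sections \ref{sec:gromov}--\ref{sec:haus} define stable vortices and prove Theorem \ref{thm:cpt}. Section \ref{sec:para} introduces parabolic quasimaps, and Section \ref{sec:corr} proves Theorem \ref{thm:HK}. The estimates for complex gauge transformations are collected in the appendix. Throughout, $S^1=\R/2\pi\Z$, and $c$ is a positive constant that may change from line to line.

\section{Area forms on prestable curves}\label{sec:metric}

A \emph{prestable curve} $C$ is a connected compact nodal curve of genus $g$ with $n$ distinct smooth marked points. A \emph{tail} is a maximal tree of rational components that has no marked point and meets the rest of $C$ in one point. Removing the tails leaves the \emph{core}. A rational component of the core with exactly two special points of the core is a \emph{cylinder}. Contracting the cylinders gives the stabilization of $C$. We write $\Sig(C)$ for the core with its nodes and marked points deleted. Since $n\geq 1$, every component of $\Sig(C)$ has an end.

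On the universal curve over $\overline{\mathcal M}_{g,n}$, let $\omega^{\log}$ be the relative dualizing sheaf twisted by the marked points. Fix a smooth Hermitian metric on $\omega^{\log}$ for which a form of residue one has norm one at each marked point and node. Such metrics exist by a partition of unity, and the neck-stretching metrics of \cite[Section 1]{V} are examples. The sheaf $\omega^{\log}$ of a core is pulled back from its stabilization. So we obtain a conformal metric on every $\Sig(C)$, and it is the standard flat metric on each cylinder. We give the tails the zero area form.

Let $\mC\to B$ be a semi-universal deformation of $C=\mC_0$. It is versal at all points near $0$. Near each node $w$ choose coordinates in which $\mC_b$ is $\{zz'=b_w\}$, and near each marked point choose a fiber coordinate $z$. We take these to be defined for $|z|,|z'|\leq1$. Let $C[R]$ be the complement in $C$ of the discs of radius $e^{-R}$ about the special points on all branches. A smooth trivialization of the family away from the special points, preserving $z$ and $z'$, gives embeddings $\iota_b:C[R]\to\mC_b$ for small $b$. The complex structures and area forms of $\mC_b$ converge smoothly under $\iota_b$ as $b\to0$.

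Put $z=e^{-(s+it)}$ and write the area form as $\lambda^2ds\wedge dt$. Setting $z'=0$ at a marked point, we have, together with all derivatives in $(s,t)$,
\begin{equation}\label{eq:lambda}
\begin{aligned}
\lambda^2&=1+O(|z|+|z'|)&&\text{at the special points of the core},\\
\lambda^2&=O(|z|+|z'|)&&\text{at the other nodes}.
\end{aligned}
\end{equation}
A \emph{cylindrical end} is a half cylinder on which $\lambda-1$ and its derivatives are $O(e^{-s})$.

\section{Vortices on long cylinders}\label{sec:ends}

In Sections \ref{sec:ends}--\ref{sec:haus} we fix a compact invariant set $S\subset X$, and all maps take values in $S$. Nothing else is assumed about $X$ until the end of Section \ref{sec:haus}. Constants may depend on $S$ and on bounds for $\lambda$, $\lambda^{-1}$ and their derivatives.

\subsection{Local results}
Our sign convention is $\iota(\xi_X)\omega=d\lan\Phi,\xi\ran$. In a conformal chart the vortex equations are
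\[
\nabla_su+J\nabla_tu=0,\qquad F_{st}+\lambda^2\Phi(u)=0,
\]
where $\nabla$ denotes $d_Au=du+A_X(u)$. The energy $E$ is the integral of $e:=|\nabla_su|^2+\lambda^2|\Phi(u)|^2$ against $ds\wedge dt$. In a local trivialization (see \cite{CGMS}),
\begin{equation}\label{eq:energy}
e\,ds\wedge dt=u^*\omega-d\lan\Phi(u),A\ran .
\end{equation}
A \emph{vortex with tails} has finitely many stable trees of $J$-holomorphic spheres attached to the graph of $u$, each lying in a fiber of $P\times_KX$. Their energy is counted at the attaching points.

\begin{lemma}[Local compactness and mean value inequality]\label{lem:local}\
\begin{enumerate}
\item[(a)] Let $(A_\nu,u_\nu)$ be vortices with tails, of bounded energy, on an open surface with smoothly convergent complex structures and area forms. A subsequence converges modulo gauge to a vortex with tails. The connections converge locally uniformly. The graphs with their tails converge locally as stable pseudoholomorphic curves, without loss of energy, and the convergence is smooth modulo gauge away from the nodes.
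\item[(b)] If a vortex has sufficiently small energy $E$ on a unit disc, then $e\leq cE$ at the center.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the local form of Ott's compactness theorem \cite[Theorem 1.8]{Ott}. It can also be obtained as follows. The curvature is bounded, so Uhlenbeck's theorem gives gauges in which the connections converge locally uniformly. The graphs are then pseudoholomorphic for uniformly convergent almost complex structures, and the compactness theorem of Ivashkovich and Shevchishin \cite{IS} applies. Smooth convergence follows by elliptic regularity \cite[Section 3]{CGMS}.

For (b), compare \cite[Theorem 2.1]{Ott}. Below the bubbling threshold, (a) bounds the vortex in $C^\infty$ modulo gauge on a smaller disc. Differentiating the equations shows that $(\nabla_su,\Phi(u))$ solves a homogeneous linear elliptic system with bounded coefficients. Its value at the center is therefore bounded by its $L^2$-norm.
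\end{proof}

\subsection{The isoperimetric inequality}
A \emph{tube} is an invariant tubular neighborhood of an orbit. A \emph{primitive} on an invariant open set is an invariant one-form $\alpha$ with
\[
d\alpha=\omega,\qquad\alpha(\xi_X)=-\lan\Phi,\xi\ran\quad(\xi\in\fk).
\]
An orbit in $\Phi^{-1}(0)$ is isotropic. On a tube around it, the homotopy formula gives an invariant $\alpha$ with $d\alpha=\omega$ that vanishes along the orbit. The function $\alpha(\xi_X)+\lan\Phi,\xi\ran$ is constant, hence zero, so $\alpha$ is a primitive. The difference of two primitives is closed, invariant and zero on orbits. On any tube where both are defined, it is therefore the differential of an invariant function.

Cover $S\cap\Phi^{-1}(0)$ by finitely many relatively compact tubes $U_i$, with primitives $\alpha_i$ defined near $\overline U_i$. For a loop $(x,\eta):S^1\to S\times\fk$ put
\[
\ell^2:=\int_{S^1}\bigl(|\dot x+\eta_X(x)|^2+|\Phi(x)|^2\bigr)dt .
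\]
The image of $x$ in $X/K$ has diameter at most $\sqrt{2\pi}\,\ell$. So if $\ell$ is small, $x$ lies in some $U_i$, and we define the \emph{local action}
\[
\A(x,\eta):=\int_{S^1}\alpha_i\bigl(\dot x+\eta_X(x)\bigr)dt .
\]
This is a form of the local action of \cite{GS,Z} that needs no regularity. It is gauge invariant. It is independent of $i$ for small $\ell$: by the Lebesgue number lemma, a loop in $U_i\cap U_j$ lies in a tube on which both primitives are defined.

\begin{proposition}[Isoperimetric inequality]\label{prop:iso}
There are $\ell_0,c>0$ such that every loop with $\ell<\ell_0$ satisfies
\[
|\A(x,\eta)|\leq c\,\ell^{3/2}.
\]
If the stabilizers on $S\cap\Phi^{-1}(0)$ are finite, then $|\A(x,\eta)|\leq c\,\ell^2$.
\end{proposition}

\begin{proof}
If $\ell=0$ then $\A=0$. So it suffices to show that every sequence of loops with $\ell\to0$ has a subsequence along which the bound holds with some constant. We suppress the index, and assume that one primitive $\alpha$ serves for all the loops.

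\step{1}{Reduction to a torus.}
Solve $k^{-1}\dot k=\eta$ on $[0,2\pi]$ with $k(0)=1$, and put $y=kx$ and $h=k(2\pi)$. Then $y$ is a path of length $O(\ell)$ with
\[
y(2\pi)=hy(0),\qquad\Phi(y(0))=O(\ell),\qquad\A=\textstyle\int y^*\alpha .
\]
After a constant gauge transformation, $h$ lies in a fixed maximal torus $T$. Along a subsequence $y(0)\to y_*$ and $h\to h_*$, where $\Phi(y_*)=0$ and $h_*y_*=y_*$. The form $\alpha$ is also a primitive for the action of $T$, whose moment map $\Phi_T$ is the projection of $\Phi$ to $\ft$. We may replace $\alpha$ by any other $T$-primitive near $Ty_*$. Indeed the two differ by $df$ with $f$ invariant under $T$, and $f(hy(0))=f(y(0))$.

\step{2}{The action in the normal form.}
Let $H$ be the stabilizer of $y_*$ in $T$, and write $\ft=\fh\oplus\fm$ orthogonally. By the normal form of Marle and Guillemin--Sternberg \cite{GuS}, a neighborhood of $Ty_*$ is isomorphic to a neighborhood of the zero section in $T\times_H(\fm\times\C^N)$. Here $H$ acts trivially on $\fm$, and on $\C^N$ by characters $\chi_j$ with $d\chi_j=i\lan\varpi_j,\cdot\ran$, $\varpi_j\in\fh$. In the coordinates $(q,p,v)\mapsto[e^q,p,v]$, with $q,p\in\fm$, we have
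\[
\Phi_T=p-\tfrac12\sum_j|v_j|^2\varpi_j,\qquad
\alpha=-\lan p,dq\ran+\tfrac12\sum_j\on{Im}(\bar v_j\,dv_j).
\]
Let $y(0)=(q,p,v)$, and write $h=h_*e^{\xi+\zeta}$ with $\xi\in\fh$ and $\zeta\in\fm$ tending to zero. Put $\xi_j=\lan\varpi_j,\xi\ran$. Then $y(2\pi)$ has coordinates $q+\zeta$, $p$ and $\chi_j(h_*)e^{i\xi_j}v_j$. Replacing $y$ by the straight segment with the same endpoints changes $\int y^*\alpha$ by $O(\ell^2)$, by Stokes' theorem. Hence
\[
\A=-\lan p,\zeta\ran+\tfrac12\sum_j|v_j|^2\on{Im}\bigl(\chi_j(h_*)e^{i\xi_j}\bigr)+O(\ell^2).
\]
The bounds on $\Phi_T(y(0))$ and on the length of $y$ show that each of
\[
p,\qquad\zeta,\qquad\sum\nolimits_j|v_j|^2\varpi_j,\qquad\bigl(\chi_j(h_*)e^{i\xi_j}-1\bigr)v_j
\]
is $O(\ell)$. Let $I=\{j:\chi_j(h_*)=1\}$. For $j\notin I$ we get $v_j=O(\ell)$. Using $|\sin\xi_j-\xi_j|\leq\xi_j^2$ for $j\in I$, we arrive at
\begin{equation}\label{eq:cubic}
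\A=\tfrac12\sum_{j\in I}|v_j|^2\xi_j+O(\ell^2),\qquad
\sum_{j\in I}|v_j|^2\varpi_j=O(\ell),\qquad v_j\xi_j=O(\ell)\ \ (j\in I).
\end{equation}
If $H$ is finite then $\xi=0$, and the second assertion follows.

\step{3}{The cubic term.}
Let $I'=\{j\in I:|v_j|^2\geq\ell\}$. For $j\in I\setminus I'$ we have $|v_j|^2|\xi_j|\leq\ell^{1/2}|v_j\xi_j|=O(\ell^{3/2})$. For $j\in I'$ we have $\xi_j=O(\ell^{1/2})$. By \eqref{eq:cubic}, the vector $\sum_{I'}|v_j|^2\varpi_j$ is $O(\ell)$. It lies in the span of $\{\varpi_j\}_{j\in I'}$, and there are only finitely many possible sets $I'$. So it can be written as $\sum_{I'}a_j\varpi_j$ with $a_j=O(\ell)$. Pairing with $\xi$ gives
\[
\sum_{j\in I'}|v_j|^2\xi_j=\sum_{j\in I'}a_j\xi_j=O(\ell^{3/2}).\qedhere
\]
\end{proof}

\subsection{Asymptotic behavior}
A \emph{band} is a set $[s-1,s+1]\times S^1$.

\begin{proposition}[Annulus lemma]\label{prop:ann}
There are $\hbar,c>0$ with the following property. Let $I$ be a closed interval, possibly unbounded, and let $(A,u)$ be a vortex on $I\times S^1$ whose energy on every band is less than $\hbar$. For $R\geq2$, let $I_R$ be the set of points of $I$ at distance at least $R$ from its finite endpoints. Then
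\[
E\bigl((A,u),I_R\times S^1\bigr)\leq\frac c{R^3},\qquad\int_{I_R}\sup_t\sqrt{e(s,t)}\,ds\leq\frac cR .
\]
In particular the energy is zero if $I=\R$. If the stabilizers on $S\cap\Phi^{-1}(0)$ are finite, both bounds can be replaced by $ce^{-\delta R}$ for some $\delta>0$.
\end{proposition}

\begin{proof}
By exhaustion we may assume $I=[s_0,s_1]$. For small $\hbar$, Lemma \ref{lem:local}(b) shows that the loops at $s\in[s_0+1,s_1-1]$ have $\ell<\ell_0$. Let $a(s)$ be their local action, which is bounded. By \eqref{eq:energy}, the form $e\,ds\wedge dt$ equals $d(\alpha(d_Au))$ wherever a primitive $\alpha$ is defined. With Proposition \ref{prop:iso} this gives
\[
a'(s)=\int_{S^1}e\,dt\geq c^{-1}\ell(s)^2\geq c^{-1}|a(s)|^{4/3}.
\]
If $a(s)<0$, then $a$ is negative on $[s_0+1,s]$ and $(|a|^{-1/3})'\geq c^{-1}$ there. Hence $-a(s)\leq c(s-s_0)^{-3}$. In the same way $a(s)\leq c(s_1-s)^{-3}$. The energy on $I_R\times S^1$ is $a(s_1-R)-a(s_0+R)$, so the first bound holds for all $R\geq1$.

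For the second bound, consider $I_\rho\setminus I_{2\rho}$ with $\rho=2^kR$. This set has length at most $2\rho$. By Lemma \ref{lem:local}(b) and the first bound, the integral of $\sup_te$ over it is at most $c\rho^{-3}$. By the Cauchy--Schwarz inequality, the integral of $\sup_t\sqrt e$ is at most $c\rho^{-1}$. Now sum over $k\geq0$.

For finite stabilizers we have $a'\geq c^{-1}|a|$, and the same argument gives exponential bounds.
\end{proof}

We take $\hbar$ smaller than the energy of any non-constant $J$-holomorphic sphere in $S$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Since the energy is finite, Proposition \ref{prop:ann} applies on some $[s_0,\infty)\times S^1$. In the given gauge $|\partial_su|+|\partial_s\eta|\leq c\sqrt e$, so $(u,\eta)$ converges uniformly at the stated rate. By Lemma \ref{lem:local}(b), $\Phi(u)$ and $\partial_tu+\eta_X(u)$ tend to zero uniformly. This gives the equations for the limit. The exponents are optimal by the following example.
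\end{proof}

\begin{example}\label{ex:sharp}
Let $K=U(1)$ act on $X=\C$ with $\Phi(x)=-\frac i2|x|^2$. On the flat half cylinder $s\geq1$,
\[
u=\frac{\sqrt2}s,\qquad A=d-\frac is\,dt
\]
is a vortex. Here $e=3s^{-4}$, so the energy beyond $s$ is $2\pi s^{-3}$. The loops have $\A=-2\pi s^{-3}$ and $\ell^2=6\pi s^{-4}$. Thus the exponent in Proposition \ref{prop:iso} is optimal too.
\end{example}

\section{Stable vortices and Gromov convergence}\label{sec:gromov}

Consider a finite energy vortex on a cylindrical end with coordinate $z$. Parallel transport along the rays $t=\text{const}$ identifies $P$ with the pull-back of $P|_{|z|=1}$. By Theorem \ref{thm:decay}, the vortex converges to a continuous connection on this bundle over the circle, with a parallel section in $\Phi^{-1}(0)$. We call this the \emph{limit loop}. The rays of two holomorphic coordinates are exponentially asymptotic and the curvature is bounded, so the limit loop is canonically independent of $z$. Its value and its holonomy at a base point define a point $[x,h]\in IX$. At the $j$-th marked point this is $\ev_j$.

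A \emph{gluing} at a node of the core is an isomorphism between the two limit loops that covers an orientation reversing isometry of the circles. If gluings exist, they form a bundle over the circle of such isometries. Its fiber is the compact group $Z=\{k\in K:kx=x,\ kh=hk\}$ and its monodromy is $h$. A \emph{gluing datum} is a connected component of the space of gluings. There are $|\pi_0(Z)/\lan h\ran|$ of them. If $K$ acts freely on $\Phi^{-1}(0)$, a gluing datum exists exactly when the two limit orbits agree, and it is unique. This is the connectedness condition of \cite{V}.

\begin{definition}[Stable vortex]\label{def:stable}
A \emph{stable vortex} $v$ on a prestable curve $C$ consists of
\begin{enumerate}
\item a finite energy vortex $(A,u)$ on $\Sig(C)$ with relatively compact image;
\item for each tail, attached at $p$, a $J$-holomorphic map from the tail to the fiber $P_p\times_KX$ that sends the attaching point to $u(p)$;
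\item a gluing datum at each node of the core.
\end{enumerate}
Every rational component of $C$ with fewer than three special points must have positive energy. An isomorphism is an isomorphism of marked curves, covered by a bundle isomorphism that preserves all these data.
\end{definition}

We extend $P$ over each tail by the constant fiber $P_p$ with the trivial connection. The vortex equations then hold on all components.

Let $\omega'-\Phi'$ be a closed equivariant two-form in the Cartan model, and put
\[
\lan[\omega'-\Phi'],[v]\ran:=\int_C\bigl(u^*\omega'-d\lan\Phi'(u),A\ran\bigr).
\]
The integrand is $(\omega'(\nabla_su,\nabla_tu)-\lan\Phi'(u),F_{st}\ran)\,ds\wedge dt$. It is bounded by $c(e+|F_{st}|)$, which is integrable by Proposition \ref{prop:ann}. For an exact form the integral vanishes by Stokes' theorem, since $\nabla_tu\to0$ on the ends. This defines the class $[v]$ in $H_2^K(X;\R)$, which we take to be the dual of $H^2_K(X;\R)$ with the weak topology. By \eqref{eq:energy}, $E(v)=\lan[\omega-\Phi],[v]\ran$.

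Let $v'$ be a stable vortex on a fiber $\mC_b$ of the deformation of $C$, and let $w$ be a node of $C$. Parallel transport along rays across the neck defines a set $\Pi_w(v')$ of bundle maps $P'|_{|z|=1}\to P'|_{|z'|=1}$. If $b_w\neq0$, it is a single map. If $b_w=0$ and the node is in the core, it is the gluing datum. At any other node we transport to the node and out along the other branch, matching the rays by an arbitrary orientation reversing isometry. In all cases $\Pi_w(v')$ is compact and connected in the uniform topology.

\begin{definition}[Gromov convergence]\label{def:conv}
Stable vortices $v_\nu$ on $C_\nu$ \emph{Gromov converge} to $v$ on $C$ if there are $b_\nu\to0$, $R_\nu\to\infty$, isomorphisms $C_\nu\simeq\mC_{b_\nu}$, and bundle maps $\phi_\nu:P|_{C[R_\nu]}\to P_\nu$ covering $\iota_{b_\nu}$, such that:
\begin{enumerate}
\item[(G1)] $\phi_\nu^*(A_\nu,u_\nu)\to(A,u)$ smoothly on each $C[R]$;
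\item[(G2)] $E(v_\nu)\to E(v)$;
\item[(G3)] for each node $w$ of $C$, every neighborhood of $\Pi_w(v)$ contains $\phi_\nu^*\Pi_w(v_\nu)$ for large $\nu$.
\end{enumerate}
A set is closed in the \emph{Gromov topology} if it contains the limits of its Gromov convergent sequences.
\end{definition}

For a special point of $C$, let $N_\nu^R$ be the neck or end $\{|z|,|z'|\leq e^{-R}\}$ in $C_\nu$. We call a quantity \emph{negligible} if its upper limit as $\nu\to\infty$ tends to zero as $R\to\infty$.

\begin{lemma}[Necks]\label{lem:neck}
Assume \emph{(G1)} and \emph{(G2)}. The energy of $v_\nu$ on $N_\nu^R$ is negligible, and so is $\int\sup_t|F_{st}|\,ds$ over $N^R_\nu$. At a special point of the core, so is $\int\sup_t\sqrt e\,ds$. Moreover, Gromov convergence does not depend on the choices made in Section \ref{sec:metric}.
\end{lemma}

\begin{proof}
The statement about energy follows from (G1) and (G2). At a special point of the core, the rest follows from Proposition \ref{prop:ann}, applied to each branch if the neck is nodal. At the other nodes use $|F_{st}|\leq c\lambda^2$ and \eqref{eq:lambda}.

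A change of $\iota_b$ composes it with diffeomorphisms that converge to the identity. A change of coordinates multiplies $z$ and $z'$ by holomorphic units. Two rays for the two systems that start at the same point of $\partial N_\nu^R$ stay within distance $O(e^{-R})$ across $N^R_\nu$. By the curvature bound, the corresponding parallel transports differ negligibly. Outside $N_\nu^R$, parallel transport converges by (G1). So (G3) is unchanged.
\end{proof}

\begin{proposition}[Continuity]\label{prop:cont}
The stabilized domain, the evaluations $\ev_j$ and the class $[v]$ are continuous under Gromov convergence.
\end{proposition}

\begin{proof}
The first claim holds because stabilization works in families. By Lemma \ref{lem:neck}, the value and holonomy of $v_\nu$ on the circle $s=R$ of an end differ negligibly from their limits at infinity. For fixed $R$ they converge by (G1). This proves the claim for $\ev_j$. Likewise, the integral defining $[v_\nu]$ converges on $C[R]$ and is negligible on the complement.
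\end{proof}

\section{Convergent subsequences}\label{sec:cpt}

\begin{theorem}[Gromov compactness]\label{thm:seq}
A sequence of stable vortices with values in $S$ and bounded energy has a Gromov convergent subsequence.
\end{theorem}

\begin{proof}
We pass to subsequences without comment.

\step{1}{Locating the cylinders.}
The stabilizations of the domains $C_\nu$ converge to a stable curve $C'$. So $\Sig(C_\nu)$ is the union of a smoothly convergent compact \emph{thick part} and some finite or infinite cylinders. On these cylinders $\lambda$ obeys uniform bounds, and by \eqref{eq:lambda} it tends to $1$ far from the thick part. Points of different components of $\Sig(C_\nu)$ are considered to be at infinite distance.

Choose successively sequences of bands of energy at least $\hbar$, tails included, whose distance from the thick part and from the previous sequences tends to infinity. The energy bound stops the process. At that stage there is an $R_0$ such that, for large $\nu$, all bands at distance at least $R_0$ from the thick part and the chosen bands have energy less than $\hbar$. In particular they carry no tails. By stability and Proposition \ref{prop:ann}, every cylinder component of $v_\nu$ has a band of energy at least $\hbar$. So it contains one of the chosen bands.

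\step{2}{The limit and \emph{(G1)}.}
Apply Lemma \ref{lem:local}(a) on increasing neighborhoods of the thick part and of each chosen band. We obtain finite energy vortices with tails on $\Sig(C')$ and on finitely many flat cylinders. Each cylinder has energy at least $\hbar$, so it has positive energy itself or carries a tail. Insert the cylinders at the special points of $C'$, in the order in which they occur, and attach the tails. This gives a prestable curve $C$ that satisfies the stability condition.

Add marked points to make $C$ stable, and add their images to $C_\nu$. By construction these stable curves converge, which gives $C_\nu\simeq\mC_{b_\nu}$ with $b_\nu\to0$, and (G1). Condition (G3) holds at the nodes outside the core, because the connections converge uniformly near the attaching points.

\step{3}{Energy.}
No energy is lost within a bounded distance of the thick part and the chosen bands. By Step 1 and Proposition \ref{prop:ann}, the energy at distance greater than $R$ is $O(R^{-3})$, uniformly for large $\nu$. This proves (G2).

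\step{4}{Gluing data.}
Let $w$ be a node of the core of $C$, and take any $\pi_\nu\in\phi_\nu^*\Pi_w(v_\nu)$. Consider the part of this transport that crosses $N^R_\nu$. By Lemma \ref{lem:neck}, it intertwines the connections and the sections on the two boundary circles up to a negligible uniform error. By (G1), the maps $\pi_\nu$ are therefore equicontinuous, and every limit point intertwines the two limit loops. So every limit point is a gluing.

The sets $\phi_\nu^*\Pi_w(v_\nu)$ are connected, and the compact space of gluings has finitely many components. Along a subsequence, the sets therefore approach a single component. We take it as the gluing datum at $w$, and (G3) holds.
\end{proof}

\section{The moduli space is metrizable}\label{sec:haus}

\begin{lemma}[Uniqueness of limits]\label{lem:unique}
Two Gromov limits $v$, $v'$ of one sequence are isomorphic.
\end{lemma}

\begin{proof}
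Let $\iota_\nu,\phi_\nu$ and $\iota'_\nu,\phi'_\nu$ be the two systems of maps. Since $\overline{\mathcal M}_{g,n}$ is separated, a subsequence of $(\iota'_\nu)^{-1}\iota_\nu$ converges to an isomorphism of the stabilized domains. A cylinder of $v$, with its tails, carries positive energy. By Lemma \ref{lem:neck} this energy cannot lie in the necks of $v'$. So some band of the cylinder stays at bounded distance, in $\Sig(C_\nu)$, from a band of a cylinder of $v'$. There $(\iota'_\nu)^{-1}\iota_\nu$ subconverges to an isometry. By symmetry we obtain an isomorphism of the cores.

The maps $(\phi'_\nu)^{-1}\phi_\nu$ relate two convergent sequences of connections. Hence they subconverge to an isomorphism of the vortices on the cores. Near an attaching point, choose gauges in which the $A_\nu$ converge uniformly. Then (G1)--(G3) say that the graphs converge as stable pseudoholomorphic curves, so the tails agree by the uniqueness of such limits \cite[Section 5.4]{MS}. Finally, by (G3), the two gluing data at a node contain the limit points of the same transports. Being connected components, they are equal.
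\end{proof}

\begin{proposition}\label{prop:top}
The stable vortices with values in $S$ form a first countable Hausdorff space whose convergent sequences are the Gromov convergent ones. The subspace of energy at most $E$ is compact and metrizable.
\end{proposition}

\begin{proof}
As in \cite[Section 5.6]{MS}, we exhibit neighborhood bases. Given $v$, let $U_k(v)$ be the set of $v'$ that can be realized on some $\mC_b$ with $|b|<1/k$, with a bundle map $\phi$ covering $\iota_b|_{C[k]}$, so that:
\begin{itemize}
\item $\phi^*v'$ is at $C^k$-distance less than $1/k$ from $v$ on $C[k]$;
\item $|E(v')-E(v)|<1/k$;
\item $\phi^*\Pi_w(v')$ lies in the open $1/k$-neighborhood of $\Pi_w(v)$ for each node $w$.
\end{itemize}
A sequence Gromov converges to $v$ exactly when it eventually lies in each $U_k(v)$.

Suppose $v_\nu\to v'\in U_k(v)$. The family $\mC\to B$ is versal at $b$, so by Lemma \ref{lem:neck} this convergence can be expressed in that family and its coordinates. The three strict inequalities then hold for large $\nu$. For the last one, use (G1) if $b_w\neq0$ and (G3) if $b_w=0$. Hence the sets $U_k(v)$ are open and form a neighborhood base at $v$. A first countable space with unique sequential limits is Hausdorff, so Lemma \ref{lem:unique} gives the first assertion.

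All prestable curves occur in countably many families of constant topological type. In each family, trivialize the punctured curves and the bundles. A stable vortex is then determined by $b$, the pair $(A,u)$, the compact sets $\Pi_w$ and the number $E(v)$. These data lie in a separable metric space, using the $C^\infty_{\on{loc}}$ topology and the Hausdorff distance. Convergence of the data implies Gromov convergence. So the subspace of energy at most $E$ is a continuous image of a separable metric space, and in particular it is Lindel\"of. It is sequentially compact by Theorem \ref{thm:seq}, hence compact. A compact Hausdorff image of a separable metric space is metrizable \cite[Section 3.1]{En}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Equivariant convexity means that there is a proper invariant function $f\geq0$ such that, outside a compact set, its Hessian is non-negative and $df(J\Phi_X)\geq0$. For a vortex or a holomorphic sphere, $f\circ u$ is subharmonic wherever $u$ is outside that set \cite[proof of Lemma 2.7]{CGMS}. Choose $c_0$ larger than the values of $f$ on that set and on $\Phi^{-1}(0)$. By Theorem \ref{thm:decay}, $f\circ u<c_0$ far out on each end. The maximum principle gives $f\circ u\leq c_0$ on the core, and then on the tails. So all stable vortices take values in $S=\{f\leq c_0\}$. Now apply Propositions \ref{prop:cont} and \ref{prop:top}, recalling that the class determines the energy.
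\end{proof}

\begin{remark}
If the action on $\Phi^{-1}(0)$ is free, then $IX=\Phi^{-1}(0)/K$ and a stable vortex has an integral class. By Lemma \ref{lem:neck}, the necks and ends of the core map into tubes around free orbits, and the homotopy quotient of such a tube is contractible. So the integral class is locally constant, and Theorem \ref{thm:cpt} contains \cite[Theorem 0.1]{V}.
\end{remark}

\section{Parabolic quasimaps}\label{sec:para}

Embed the affine variety $X$ equivariantly as a closed subvariety of a representation $V$ of $G$, with a $K$-invariant Hermitian product. Define $\tau\in\fk$ and the moment map by
\[
\lan\tau,\xi\ran=i\,d\theta(\xi),\qquad\lan\Phi(x),\xi\ran=\tfrac12(i\xi x,x)-\lan\tau,\xi\ran .
\]
A vortex in $X$ is a vortex in $V$ with values in $X$, so $X$ may be singular.

A point $x$ is \emph{semistable} if $f(x)\neq0$ for some polynomial with $f(g\,\cdot)=\theta(g)^mf$ and $m\geq1$. It is \emph{stable} if in addition its stabilizer is finite and its orbit is closed in $X^{\on{ss}}$. By King \cite{King}, $\Phi^{-1}(0)$ consists of semistable points, and a stable orbit meets it in exactly one $K$-orbit. The Kempf--Ness function
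\[
\psi_x(g)=\tfrac14|gx|^2-\log|\theta(g)|
\]
is geodesically convex on $K\backslash G$, with gradient $\Phi(gx)$. If $x$ is semistable, then $|\theta(g)|$ is bounded by a polynomial in $|gx|$. So $\psi_x$ is bounded below, and $|gx|$ is bounded on its sublevel sets.

Let $\Sig$ be a connected surface obtained from a smooth compact curve by deleting a non-empty finite set, with a metric that has cylindrical ends. A \emph{metric} on a holomorphic $G$-bundle $\mP\to\Sig$ is a reduction to a $K$-bundle $P$. It turns $\mP$ and a holomorphic section $u$ of $\mP\times_GX$ into a pair $(A,u)$ with $\delbar_Au=0$. Any other metric gives $e^{i\zeta}(A,u)$ for a unique section $\zeta$ of $P(\fk)$. The function $|\zeta|$ is the pointwise distance between the two metrics.

Suppose the metric is flat on an end. In a parallel frame on the universal cover, $u$ is a holomorphic function with $u(s,t+2\pi)=hu(s,t)$ for some $h\in K$. Expand $u$ in a Fourier series on each eigenspace of $h$. If $|u|\leq e^{o(s)}$, the growing modes vanish, and
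\begin{equation}\label{eq:fourier}
u=x+O(e^{-\delta s}),\qquad hx=x,
\end{equation}
with derivatives, for some $\delta>0$. We call $x$ the \emph{limit} of $u$.

\begin{definition}[Parabolic quasimap]
A \emph{parabolic structure} on $\mP$ is a class of metrics that are flat near the punctures, two being equivalent if their distance is bounded. A \emph{parabolic quasimap} is a holomorphic $G$-bundle on $\Sig$ with a parabolic structure and a bounded holomorphic section of $\mP\times_GX$ whose limits at the punctures are semistable.
\end{definition}

Applying \eqref{eq:fourier} to a bounded change of frame shows that the $G$-orbit of the limit does not depend on the representative. For $G=GL_r$, a parabolic structure is an extension over the punctures with flags and real weights, as in \cite{MeS,Si2}.

By \eqref{eq:sub}, the distance between two flat metrics is subharmonic. So if it is $o(s)$, it is bounded. We call a metric \emph{adapted} if its curvature is integrable and its distance from a flat representative is $o(s)$.

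For $\xi_0\in\fk$, the non-positive eigenspaces of $\ad(i\xi_0)$ span a parabolic subalgebra. A \emph{filtration of type $\xi_0$} is a holomorphic reduction of $\mP$ over $\Sig$ to the corresponding parabolic subgroup. Given a metric, it is the same as a section $\xi$ of $P(\fk)$, everywhere conjugate to $\xi_0$, such that $\delbar_A\xi$ lies in the negative eigenspaces of $\ad(i\xi)$. Its \emph{weight}, computed in an adapted metric, is
\begin{equation}\label{eq:mu}
\mu(\xi):=\int_\Sig\Bigl(\lan*F_A,\xi\ran+2\int_0^\infty\bigl|e^{r\ad(i\xi)}\delbar_A\xi\bigr|^2dr\Bigr)\in(-\infty,\infty].
\end{equation}
This is a Chern--Weil formula. Suppose $G=GL_r$ with the trace form, and $-i\xi$ is the projection to a subbundle. Then $-\mu/2\pi$ is its parabolic degree if the subbundle extends over the punctures, and is $-\infty$ otherwise \cite[Section 6]{Si2}.

\begin{lemma}\label{lem:mu}
The weight does not depend on the adapted metric.
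\end{lemma}

\begin{proof}
By \eqref{eq:id}, the integrand in \eqref{eq:mu} is the limit of $\lan*F_{e^{ir\xi}A},\xi\ran$ as $r\to\infty$. This is the pairing of $\xi_0$ with the curvature of the associated Levi bundle. It is therefore a fixed real combination of the curvatures of the line bundles given by characters of the parabolic subgroup. For two adapted metrics, the integrands differ by $\Delta\varphi$, where $|\varphi|$ is bounded by a multiple of their distance. So $\varphi=o(s)$. Take a decreasing cut-off function $\chi$, and put $\chi_R=\chi(s/R)$ on the ends. Then $\int\chi_R\Delta\varphi=\int\varphi\Delta\chi_R\to0$. The lemma follows by dominated and monotone convergence.
\end{proof}

A filtration is \emph{neutral} if $\lan\tau,\xi_0\ran=0$ and $u$ lies in the non-positive eigenspaces of $i\xi$ on $V$.

\begin{definition}[Polystability]\label{def:poly}
A parabolic quasimap is \emph{polystable} if there is a torus $T_0\subset K$, possibly trivial, with $\ft_0\perp\tau$, and a holomorphic reduction of $\mP$ and its parabolic structure to the centralizer $L$ of $T_0$ in $G$, such that:
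\begin{enumerate}
\item $u$ takes values in the fixed locus of $T_0$;
\item every neutral filtration of the $L$-bundle has $\mu\geq0$, with equality only if its type lies in $\ft_0$.
\end{enumerate}
\end{definition}

Suppose $u(p)$ is stable for some $p$, and let $\xi$ be neutral. Then $e^{ir\xi}u(p)$ converges as $r\to\infty$ to a point fixed by $\xi$. This point is semistable because $|\theta(e^{ir\xi})|=1$. So it lies in the orbit of $u(p)$, and $\xi=0$. Such a quasimap is therefore polystable with $T_0$ trivial. This is the last sentence of Theorem \ref{thm:HK}(a).

\section{The correspondence between vortices and quasimaps}\label{sec:corr}

We write $m(A,u)=*F_A+\Phi(u)$. Let $\Sig_R\subset\Sig$ be the complement of the sets $\{s>R\}$ in the ends.

\subsection{From vortices to parabolic quasimaps}

\begin{proposition}\label{prop:forward}
A finite energy vortex with bounded image determines a polystable parabolic quasimap, for which its metric is adapted. Two vortices with isomorphic parabolic quasimaps are isomorphic.
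\end{proposition}

\begin{proof}
\step{1}{The parabolic structure.}
On an end put $f(s)=\sup_t|F_{st}|$. By Proposition \ref{prop:ann}, $\int_s^\infty f\leq c/(1+s)$. Hence
\begin{equation}\label{eq:barrier}
\varphi(s):=\int_0^s\!\!\int_r^\infty f(r')\,dr'dr=O(\log s),\qquad\varphi''=-f .
\end{equation}
By Lemma \ref{lem:dir} with $V=0$ and $\tau=0$, there is $\zeta_R$ on $[0,R]\times S^1$, zero on the boundary, with $e^{i\zeta_R}A$ flat. By \eqref{eq:sub} and the maximum principle, $|\zeta_R|\leq\varphi$. A subsequence converges on $s>0$ to a flat metric at distance $O(\log s)$ from the given one. Any two such flat metrics are equivalent, so we have a parabolic structure.

In the flat metric $u$ grows at most polynomially in $s$, so \eqref{eq:fourier} holds. Along a ray, the change of frame $g(s)$ to the vortex metric has polynomial norm. Thus $g(s)x-g(s)u\to0$, while $g(s)u$ approaches a compact subset of $\Phi^{-1}(0)$. The semistable locus is open and invariant, so it contains $x$.

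\step{2}{Polystability.}
The automorphisms of $(P,A,u)$ covering the identity form a compact group. Its Lie algebra consists of the parallel sections $\xi$ with $\xi u=0$. Let $T_0$ be a maximal torus of this group, embedded in $K$ by means of one fiber. The vortex reduces to the centralizer of $T_0$, and Step 1 can be done in that group. For $\xi\in\ft_0$ we have $\lan\Phi(u),\xi\ran=-\lan\tau,\xi\ran$. Since $\Phi(u)\to0$ on the ends, $\ft_0\perp\tau$.

For a neutral filtration of the reduced bundle,
\[
\lan*F_A,\xi\ran=-\lan\Phi(u),\xi\ran=-\tfrac12(i\xi u,u)\geq0 .
\]
So $\mu(\xi)\geq0$. Equality forces $\xi u=0$ and $\delbar_A\xi=0$, and then $d_A\xi=0$ because $\xi$ is real. As $\xi$ commutes with $\ft_0$, maximality gives $\xi\in\ft_0$.

\step{3}{Injectivity.}
Suppose $v$ and $e^{i\zeta}v$ are vortices with the same parabolic structure. Then $|\zeta|=O(\log s)$, and $|\zeta|$ is subharmonic by \eqref{eq:sub}. So it attains its maximum and is constant. Now \eqref{eq:id} gives $d_A\zeta=0$ and $\zeta u=0$, that is, $e^{i\zeta}v=v$.
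\end{proof}

\subsection{From parabolic quasimaps to vortices}
If the orbit of a limit does not meet $\Phi^{-1}(0)$, no flat metric is an approximate solution on that end. We use the following solution instead.

\begin{lemma}[Model at a semistable end]\label{lem:model}
Let $x$ be semistable and fixed by $h\in K$. There is a path $g(s)$ in the centralizer of $h$ in $G$, at distance $O(\log s)$ from $K$, that transforms the trivial connection and the constant section $x$ into a bounded finite energy vortex on the flat half cylinder with monodromy $h$.
\end{lemma}

\begin{proof}
Let $G_h$ be the identity component of the centralizer, and $K_h=G_h\cap K$. Write $\psi$ for $\psi_x$ on $K_h\backslash G_h$. Minimize
\[
\int_0^R\bigl(\tfrac12|\dot\gamma|^2+\psi(\gamma)\bigr)ds
\]
over paths that start at the base point. A minimizer exists because $\psi$ is bounded below. Lift it to $g(s)$ with $g(0)=1$ and $\dot gg^{-1}=-i\eta$, $\eta\in\fk_h$, and put $y=gx$. Since $y$ is fixed by $h$, we have $\Phi(y)\in\fk_h$. The Euler--Lagrange equations are
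\[
\dot y=-i\eta y,\qquad\dot\eta=-\Phi(y),\qquad\eta(R)=0 .
\]
The first two are the vortex equations for $g\cdot(d,x)=(d+\eta\,dt,y)$. They give
\[
\dot\psi=-\lan\Phi(y),\eta\ran=\tfrac d{ds}\tfrac12|\eta|^2,\qquad\ddot\psi=|\eta y|^2+|\Phi(y)|^2=e .
\]
As $\dot\psi(R)=0$, the function $\psi(\gamma(s))$ is non-increasing, and
\begin{equation}\label{eq:eta}
\tfrac12|\eta(s)|^2\leq\psi(\gamma(s))-\inf\psi .
\end{equation}
So $y$, $\eta$ and the energy $-2\pi\dot\psi(0)$ are bounded independently of $R$. A subsequence converges, as $R\to\infty$, to a bounded finite energy solution on $[0,\infty)$ that satisfies \eqref{eq:eta}.

By Proposition \ref{prop:ann}, $\int_s^\infty|\Phi(y)|\leq c/s$. In particular $\liminf s|\Phi(y(s))|=0$. For any point $\gamma_0$, convexity and the bound on $\eta$ give
\[
\psi(\gamma(s))-\psi(\gamma_0)\leq|\Phi(y(s))|\,d(\gamma(s),\gamma_0)\leq c(\gamma_0)(1+s)|\Phi(y(s))| .
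\]
Hence $\psi(\gamma(s))\to\inf\psi$, and $\eta\to0$ by \eqref{eq:eta}. Therefore $|\eta(s)|\leq\int_s^\infty|\Phi(y)|\leq c/s$, and $\gamma(s)$ is at distance $O(\log s)$ from the base point.
\end{proof}

\begin{proposition}\label{prop:exist}
A polystable parabolic quasimap has an adapted metric in which it is a finite energy vortex with bounded image.
\end{proposition}

\begin{proof}
Replace $G$ by the group $L$ of Definition \ref{def:poly}, and $V$ by $V^{T_0}$. The limits remain semistable, and a vortex for the new data is a vortex for the old. Now $T_0$ is central and acts trivially on $V$.

\step{1}{An approximate solution.}
On each end, modify a flat representative by the path $g(s)$ of Lemma \ref{lem:model}. We obtain an adapted metric and a pair $v=(A,u)$. The norm of $g(s)$ is polynomial in $s$. So by \eqref{eq:fourier} and \eqref{eq:lambda}, $u$ is bounded, $d_Au\in L^2$, $\Phi(u)\in L^1$, and $m_0:=m(v)$ is $O(e^{-\delta s})$ for some $\delta>0$.

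For $\eta\in\ft_0$, both $\eta$ and $-\eta$ are neutral filtrations. Hence $\int\lan m_0,\eta\ran=\mu(\eta)=0$. The $\ft_0$-component of $m_0$, times the area form, is an $L^p$ form on the compact curve for some $p>1$, and has integral zero. So this component equals $\Delta\varphi$ for a bounded $\varphi:\Sig\to\ft_0$. Replacing $v$ by $e^{i\varphi}v$, we may assume $m_0\perp\ft_0$.

\step{2}{Dirichlet problems.}
By Lemma \ref{lem:dir}, there is $\zeta_R$ on $\Sig_R$, zero on the boundary, with $m(e^{i\zeta_R}v)=0$. Its $\ft_0$-component is harmonic, hence zero. Extend $\zeta_R$ by zero and put $M_R=\sup|\zeta_R|$. By \eqref{eq:sub}, $\Delta|\zeta_R|\geq-|m_0|$ weakly on $\Sig$. On an end, $|\zeta_R|+ce^{-\delta s}$ is then bounded and subharmonic, so it is largest at $s=0$. With the local mean value inequality this gives
\begin{equation}\label{eq:sup}
M_R\leq c\Bigl(1+\int_{\Sig_1}|\zeta_R|\Bigr).
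\end{equation}
Integrate \eqref{eq:id} over $\Sig_R$. When $M_R>0$, put $\xi_R=\zeta_R/M_R$ and rescale $r$ to obtain
\begin{equation}\label{eq:scaled}
\int_\Sig\int_0^{M_R}\Bigl(2\bigl|e^{r\ad(i\xi_R)}\delbar_A\xi_R\bigr|^2+\bigl|\xi_Re^{ir\xi_R}u\bigr|^2\Bigr)dr=-\int_\Sig\lan m_0,\xi_R\ran .
\end{equation}

\step{3}{$M_R$ is bounded.}
Suppose $M_R\to\infty$ along a sequence. The part $r\leq1$ of \eqref{eq:scaled} bounds $d_A\xi_R$ in $L^2$. So a subsequence converges, weakly in $W^{1,2}_{\on{loc}}$ and almost everywhere, to some $\xi\perp\ft_0$ with $|\xi|\leq1$. By \eqref{eq:sup}, $\xi\neq0$. Lower semicontinuity on compact subsets of $\Sig\times[0,\infty)$ gives
\begin{equation}\label{eq:limit}
\int_\Sig\int_0^\infty\Bigl(2\bigl|e^{r\ad(i\xi)}\delbar_A\xi\bigr|^2+\bigl|\xi e^{ir\xi}u\bigr|^2\Bigr)dr\leq-\int_\Sig\lan m_0,\xi\ran<\infty .
\end{equation}
Thus, almost everywhere, $\delbar_A\xi$ lies in the negative eigenspaces of $\ad(i\xi)$, and $u$ lies in the non-positive eigenspaces of $i\xi$.

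For every real invariant polynomial $f$ on $\fk$ we get $\delbar f(\xi)=0$, so $f(\xi)$ is constant. Hence $\xi$ takes values in the orbit of a single $\xi_0$. It is a weakly holomorphic $W^{1,2}_{\on{loc}}$ reduction to a parabolic subgroup. On a curve such a reduction is smooth, by the regularity theorem of Uhlenbeck and Yau \cite{UY} (see \cite{Mu} for principal bundles). So $\xi$ is a filtration.

Next,
\[
\int_0^\infty|\xi e^{ir\xi}u|^2dr=-\tfrac12(i\xi u,u)=-\lan\tau,\xi_0\ran-\lan\Phi(u),\xi\ran .
\]
The left side and $\Phi(u)$ are integrable, and $\Sig$ has infinite area. Therefore $\lan\tau,\xi_0\ran=0$, and $\xi$ is neutral. Inequality \eqref{eq:limit} now reads $\mu(\xi)\leq0$. By polystability $\xi\in\ft_0$, which contradicts $0\neq\xi\perp\ft_0$.

\step{4}{The limit.}
By Lemma \ref{lem:dir}(a), a subsequence of $\zeta_R$ converges smoothly on compact sets to a bounded $\zeta$, and $v'=(A',u')=e^{i\zeta}v$ is a vortex with bounded image. By \eqref{eq:scaled} and Fatou's lemma, $|d_A\zeta|^2$ and $\int_0^1|\zeta e^{ir\zeta}u|^2dr$ are integrable. Since
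\[
|d_{A'}u'|\leq c\bigl(|d_Au|+|d_A\zeta|\bigr),\qquad|\Phi(u')-\Phi(u)|\leq c\int_0^1|\zeta e^{ir\zeta}u|\,dr,
\]
the energy of $v'$ is finite. Its curvature is then integrable by Proposition \ref{prop:ann}, so its metric is adapted.
\end{proof}

Propositions \ref{prop:forward} and \ref{prop:exist} prove Theorem \ref{thm:HK}(a).

\subsection{Orbifold quotients: the bijection}
Assume now that $X^{\on{ss}}=X^{\on s}$ and $\C[X]^G=\C$. The quadratic part of $\Phi$, together with homogeneous generators of $\C[V]^G$, defines a proper map on $V$, because they vanish simultaneously only at $0$. So $\Phi|_X$ is proper. For a vortex, $\Delta|u|^2\geq4\lan\Phi(u)+\tau,\Phi(u)\ran$, which is non-negative where $|\Phi(u)|\geq|\tau|$. As in the proof of Theorem \ref{thm:cpt}, all stable vortices in $X$ lie in one compact set $S\subset X$. Thus Sections \ref{sec:ends}--\ref{sec:haus} apply, with finite stabilizers. There are no tails, since $V$ contains no holomorphic spheres.

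We recall the definition from \cite[Section 2.3]{CCK}. A \emph{stable quasimap} is a representable morphism from a balanced twisted curve to $[X/G]$ that sends the special points to the stable locus. Each rational component must have at least two special points, and positive degree with respect to $L_\theta=X\times\C_\theta$ if it has exactly two. The spaces $Q_{g,n}(X,\beta)$ are compact \cite[Theorem 2.7]{CCK}. The degrees form a discrete set, and only finitely many classes of a given degree occur \cite[Sections 2.3 and 2.4.3]{CCK}.

\begin{proposition}\label{prop:bij}
Theorem \ref{thm:HK}(a) induces a bijection $\Psi$ from stable quasimaps to stable vortices. It commutes with the forgetful and evaluation maps, and $E(\Psi(q))=2\pi\deg q^*L_\theta$. The vortex metric extends continuously over the special points of the twisted curve.
\end{proposition}

\begin{proof}
For a parabolic quasimap, the limit $x$ at a puncture $p$ is stable, so the holonomy $h$ has finite order $r$. On the $r$-fold cover of the end, with coordinate $\tilde z=z^{1/r}$, a parallel frame of a flat metric is single valued. It extends $\mP$ and $u$ over $\tilde z=0$, with $\mu_r$ acting faithfully on the fiber. Equivalent flat metrics give the same extension, since bounded transition functions extend. Conversely, an equivariant bundle on a disc is locally equivariantly trivial, and so has a flat metric. On each component, parabolic quasimaps are therefore the same as orbifold quasimaps with stable values at the special points. They are all polystable.

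By the exponential bounds in Proposition \ref{prop:ann}, the function \eqref{eq:barrier} is bounded. So the vortex metric is bounded near $p$. Any of its limit points at $p$ is a metric on the fiber for which $\Phi(u(p))=0$. There is only one such metric $\sigma_p$, which proves continuity.

A parallel unitary frame along a ray is bounded, and the components of $u$ in it converge. Since $u(p)$ has finite stabilizer, the frame has finitely many limit points, so it converges. Hence the limit loop is the quotient by $\mu_r$ of the constant loop $(\mP_p,\sigma_p,u(p))$. This identifies the evaluation maps, $IX$ being the coarse space of the inertia stack.

At a node, a gluing is therefore given by an isometry $\tilde z\mapsto\tilde z'=a\bar{\tilde z}$, $|a|=1$, and an isomorphism of the two fibers that preserves $u$ and is equivariant for the balanced action. Such an isomorphism is automatically unitary, by the uniqueness of $\sigma_p$. Two of them give the same gluing datum exactly when they differ by an element of $\mu_r$. This is the ambiguity caused by the automorphisms of the twisted node that are trivial on the coarse curve. So gluing data correspond to the ways of joining the two branches into a quasimap, up to isomorphism.

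Finally, \eqref{eq:energy} and Stokes' theorem, with the standard primitive on $V$, give $E=\int\lan\tau,F_A\ran$ on each component. By the cut-off argument of Lemma \ref{lem:mu}, this is $2\pi$ times the degree of $L_\theta$. So the two stability conditions agree.
\end{proof}

Since the metric is continuous, $q$ and $\Psi(q)$ have the same underlying topological bundle and section. In particular $\Psi$ preserves equivariant homology classes.

\subsection{Orbifold quotients: continuity}

\begin{proposition}\label{prop:psicont}
If $q_\nu\to q$ in $Q_{g,n}(X,\beta)$, then $\Psi(q_\nu)$ Gromov converges to $\Psi(q)$.
\end{proposition}

\begin{proof}
Realize the $q_\nu$ as fibers of an analytic family of stable quasimaps with central fiber $q$. Near each special point $p$ of $q$, trivialize the bundle equivariantly on an orbifold chart of the total space. Let $\sigma$ and $\sigma_\nu$ be the vortex metrics of $q$ and $q_\nu$. We compare them by the maximum principle.

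\step{1}{An approximate solution on the family.}
By Proposition \ref{prop:bij} and Lemma \ref{lem:dir}(a), $\sigma$ converges smoothly on bands to the constant metric $\sigma_p$ as $s\to\infty$. Let $\delta>0$ be small. Cutting off far out on the ends gives a metric $\sigma^\delta$ on $q$ that is within $\delta$ of $\sigma$, equals $\sigma_p$ near each $p$, and has $|m|\leq\delta$. Extend it smoothly to the family, keeping it constant near each $p$. For large $\nu$ it has $|m|\leq2\delta$ on $q_\nu$. Away from the special points this holds by smoothness. Near them the curvature vanishes and $\Phi(u)$ is small.

\step{2}{The distance from $\sigma_\nu$ to $\sigma^\delta$ is at most $c\delta$ for large $\nu$, with $c$ independent of $\delta$.}
Write this distance as $\rho=|\zeta|$. It is continuous on the compact curve $C_\nu$. Let $U$ be a union of small discs around the base points of $q$, carried to the nearby fibers. Outside $U$, the values of $u_\nu$ in $\sigma^\delta$-unitary frames lie in a fixed compact subset of $X^{\on s}$. Stabilizers there are finite. So for every unit vector $\xi\in\fk$,
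\begin{equation}\label{eq:coercive}
\lan\Phi(e^{i\rho\xi}u_\nu)-\Phi(u_\nu),\xi\ran=\int_0^\rho|\xi e^{ir\xi}u_\nu|^2dr\geq c^{-1}\min(\rho,1)\quad\text{outside }U .
\end{equation}
Fix a smooth function $f$, supported near $\overline U$, with $\Delta f\geq1$ on $U$ for all large $\nu$. Consider a maximum point of $\rho+3\delta f$, and suppose $\rho>0$ there.

It is not in $U$, since there $\Delta\rho\geq-2\delta$ by \eqref{eq:sub}. If it is a special point, then $\Phi(e^{i\zeta}u_\nu)=0$ there, and \eqref{eq:coercive} gives $\min(\rho,1)\leq c\delta$. At any other point, \eqref{eq:sub} and \eqref{eq:coercive} give
\[
0\geq\Delta(\rho+3\delta f)\geq c^{-1}\min(\rho,1)-c\delta .
\]
In every case $\rho\leq c\delta$ at the maximum point, and hence everywhere.

\step{3}{Gromov convergence.}
By Step 2, $\sigma_\nu$ converges uniformly to $\sigma$. Lemma \ref{lem:dir}(a) gives (G1). Condition (G2) holds because the degree is constant.

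For (G3), work in the chart at a node $w$, trivialized so that $\sigma_w$ is the standard metric. Let $g(s)\in G$ be a parallel unitary frame along a ray crossing $N^R_\nu$. If the node persists in $q_\nu$, continue the frame by the identification of the fibers. Up to negligible errors, $g(s)$ lies in $K$, the section $u_\nu$ equals $u(w)$, and $g(s)^{-1}u_\nu$ is constant. The last fact is Lemma \ref{lem:neck}. So $g(s)g(s_0)^{-1}$ stays close to the finite stabilizer of $u(w)$. By continuity in $s$, it stays close to the identity. Thus the transport across the neck approaches the gluings given by the identity of the fiber at $w$, and these form the gluing datum of $\Psi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}(b)]
By Propositions \ref{prop:bij} and \ref{prop:psicont}, $\Psi$ is a continuous bijection. The energy is continuous and takes a discrete set of values, so both spaces are disjoint unions of their energy levels. Each level is compact on the quasimap side, and Hausdorff on the vortex side by Proposition \ref{prop:top}. Hence $\Psi$ is a homeomorphism.
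\end{proof}

\begin{example}[No complex structure in general]\label{ex:odd}
Let $X$ be a point, with $K=U(1)$ and $\theta$ trivial. Vortices are flat connections. The part of $\MV_{0,4}(X)$ over the smooth curves is open, and it is a bundle over $M_{0,4}$ with fiber $U(1)^3$. So it is a manifold of dimension five. A complex analytic space has a dense open subset that is locally Euclidean of even dimension. Hence $\MV_{0,4}(X)$ is not homeomorphic to one.
\end{example}

\appendix
\section{Estimates for complex gauge transformations}

Let $v=(A,u)$ be a pair with values in $V$ and $\delbar_Au=0$. Let $\zeta$ be a section of $P(\fk)$, and put $(A_r,u_r)=e^{ir\zeta}v$. We write $\Delta=-d^*d$. We have
\begin{gather*}
\tfrac d{dr}{*F_{A_r}}=d_{A_r}^*d_{A_r}\zeta,\qquad\tfrac d{dr}\lan\Phi(u_r),\zeta\ran=|\zeta u_r|^2,\\
|d_{A_r}\zeta|^2=2|\delbar_{A_r}\zeta|^2=2\bigl|e^{r\ad(i\zeta)}\delbar_A\zeta\bigr|^2 .
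\end{gather*}
Integrating in $r$ gives the standard identity
\begin{equation}\label{eq:id}
\tfrac12\Delta|\zeta|^2+\lan m(e^{i\zeta}v)-m(v),\zeta\ran=\int_0^1\Bigl(2\bigl|e^{r\ad(i\zeta)}\delbar_A\zeta\bigr|^2+|\zeta u_r|^2\Bigr)dr .
\end{equation}
By Kato's inequality, where $\zeta\neq0$ and $\xi=\zeta/|\zeta|$,
\begin{equation}\label{eq:sub}
\Delta|\zeta|\geq\int_0^{|\zeta|}|\xi e^{ir\xi}u|^2dr-|m(v)|-|m(e^{i\zeta}v)| .
\end{equation}
Without the integral term, \eqref{eq:sub} holds weakly everywhere.

Part (b) below is due to Donaldson \cite{Do} when $V=0$ and $\tau=0$. Venugopalan \cite{V2} proved a version for vortices whose boundary values lie in $\Phi^{-1}(0)$. We need arbitrary boundary values.

\begin{lemma}[Interior estimates and the Dirichlet problem]\label{lem:dir}\
\begin{enumerate}
\item[(a)] Suppose $v$ and the metric on the surface vary in a $C^\infty$-bounded family, $\zeta$ is uniformly bounded, and $e^{i\zeta}v$ is a vortex. Then $\zeta$ is bounded in $C^\infty_{\on{loc}}$.
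\item[(b)] Let $v$ be smooth on a compact connected surface $\Omega$ with non-empty boundary. There is a smooth $\zeta$, vanishing on $\partial\Omega$, such that $e^{i\zeta}v$ is a vortex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a faithful unitary representation put $H=e^{2i\zeta}$ and $\phi=H^{-1}\partial_AH$. Then
\[
F_{e^{i\zeta}A}=e^{i\zeta}\bigl(F_A+\delbar_A\phi\bigr)e^{-i\zeta}.
\]
So $\delbar_A\phi$ is a smooth function of $H$, $u$ and $F_A$, and is bounded. Integrate \eqref{eq:id} against a cut-off function on a disc $D$ of small radius $\epsilon$. This bounds $\int|\phi|^2$ over the disc of radius $\epsilon/2$ by $c(\sup_D|\zeta|^2+\epsilon^2)$. The interior estimate for $\delbar_A$ then gives
\begin{equation}\label{eq:grad}
|\phi|\leq c\bigl(1+\epsilon^{-1}\sup\nolimits_D|\zeta|\bigr)\quad\text{at the center of }D .
\end{equation}
As $H$ is Hermitian, this bounds $d_AH$. The equation now bounds $d_A^*d_AH$, and elliptic bootstrapping gives all derivatives.

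(b) We solve $*F_{e^{i\zeta}A}+\kappa\Phi(e^{i\zeta}u)=0$ with zero boundary values, for $\kappa\in[0,1]$. The case $\kappa=0$ is Donaldson's theorem \cite[Theorem 1]{Do}. At a solution $(A',u')$, the linearization $\zeta'\mapsto d_{A'}^*d_{A'}\zeta'+\kappa\,d\Phi(i\zeta'u')$ is positive, hence invertible with Dirichlet conditions. So the set of good $\kappa$ is open.

The formulas \eqref{eq:id}--\eqref{eq:grad} hold uniformly in $\kappa$, with the terms in $u$ multiplied by $\kappa$. By \eqref{eq:sub} and the maximum principle, $|\zeta|\leq c\,d(\cdot,\partial\Omega)$. Take $\epsilon$ comparable to the distance from the boundary in \eqref{eq:grad}. This bounds $d_AH$ on all of $\Omega$. Then $d_A^*d_AH$ is bounded and $H|_{\partial\Omega}=1$, so the linear theory bounds all derivatives of $H$ up to the boundary. Hence the set of good $\kappa$ is closed.
\end{proof}

\begin{thebibliography}{99}

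\bibitem{BGM} O.~Biquard, O.~Garc\'ia-Prada and I.~Mundet i Riera, \emph{Parabolic Higgs bundles and representations of the fundamental group of a punctured surface into a real group}, Adv. Math. 372 (2020), 107305.

\bibitem{CW} B.~Chen and B.-L.~Wang, \emph{$L^2$-moduli spaces of symplectic vortices on Riemann surfaces with cylindrical ends}, arXiv:1405.6387.

\bibitem{CWW} B.~Chen, B.-L.~Wang and R.~Wang, \emph{The asymptotic behavior of finite energy symplectic vortices with admissible metrics}, arXiv:1706.07027.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816; arXiv:1405.7160.

\bibitem{CGMS} K.~Cieliebak, A.~R.~Gaio, I.~Mundet i Riera and D.~Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. 1 (2002), 543--645.

\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

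\bibitem{Do} S.~K.~Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem{En} R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, 1989.

\bibitem{GS} A.~R.~Gaio and D.~Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3 (2005), 55--159.

\bibitem{GuS} V.~Guillemin and S.~Sternberg, \emph{A normal form for the moment map}, in: Differential geometric methods in mathematical physics, Reidel, 1984, 161--175.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Internat. Math. Res. Notices 2000, no.~22, 1167--1206.

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem{Le} E.~Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. 51 (2005), 117--127.

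\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

\bibitem{MeS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980), 205--239.

\bibitem{Mo} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence for analytically stable bundles}, arXiv:1712.08978.

\bibitem{MMR} J.~Morgan, T.~Mrowka and D.~Ruberman, \emph{The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants}, International Press, 1994.

\bibitem{Mu} I.~Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. 528 (2000), 41--80.

\bibitem{MT} I.~Mundet i Riera and G.~Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. 222 (2009), 1117--1196.

\bibitem{Ne} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

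\bibitem{Ott} A.~Ott, \emph{Removal of singularities and Gromov compactness for symplectic vortices}, J. Symplectic Geom. 12 (2014), 257--311; arXiv:0912.2500.

\bibitem{Si1} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Si2} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem{TX} G.~Tian and G.~Xu, \emph{Gauged linear sigma model in geometric phases. I}, arXiv:1809.00424.

\bibitem{UY} K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{V} S.~Venugopalan, \emph{Vortices on surfaces with cylindrical ends}, J. Geom. Phys. 98 (2015), 575--606; arXiv:1312.1074.

\bibitem{V2} S.~Venugopalan, \emph{Yang--Mills heat flow on gauged holomorphic maps}, arXiv:1201.1933.

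\bibitem{VW} S.~Venugopalan and C.~Woodward, \emph{Classification of affine vortices}, arXiv:1301.7052.

\bibitem{Z} F.~Ziltener, \emph{The invariant symplectic action and decay for vortices}, J. Symplectic Geom. 7 (2009), 357--376.

\end{thebibliography}
\end{document}
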